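\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[top=3cm,left=2.5cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{itemsep=0.6ex,topsep=0.6ex}

\newcommand{\Nwf}{\mathcal{N}}
\newcommand{\Mwf}{\mathcal{M}}
\newcommand{\Ewf}{\mathcal{E}}
\newcommand{\Iwf}{\mathcal{I}}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\NA}{\mathcal{NA}}
\newcommand{\MA}{\mathcal{MA}}
\newcommand{\EA}{\mathcal{EA}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\Por}{\mathbb{P}}
\newcommand{\Qor}{\mathbb{Q}}
\newcommand{\Qnm}{\dot{\mathbb{Q}}}
\newcommand{\Ior}{\mathbb{I}}
\newcommand{\Rbf}{\mathbf{R}}
\newcommand{\Cbf}{\mathbf{C}}
\newcommand{\Kbf}{\mathbf{K}}
\newcommand{\Lc}{\mathbf{Lc}}
\newcommand{\Lb}{\mathbf{Lb}}
\newcommand{\leqT}{\preceq_{\mathrm{T}}}
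\newcommand{\eqT}{\cong_{\mathrm{T}}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\menos}{\smallsetminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\set}[2]{\{#1\mid #2\}}
\newcommand{\baire}{\omega^\omega}
\newcommand{\cantor}{2^\omega}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{mainlemma}[equation]{Main Lemma}
\newtheorem{fact}[equation]{Fact}
\newtheorem{clm}[equation]{Claim}
\newtheorem{problem}[equation]{Problem}
\newtheorem{teorema}{Theorem}
\renewcommand{\theteorema}{\Alph{teorema}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\title[Separating the uniformities of the additive ideals]{A direct separation of the uniformities of the null-additive and meager-additive ideals}
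\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cardona, Mej\'ia and Rivera-Madrid forced $\non(\NA)<\bfrak<\non(\MA)$ within a seven-valued constellation of Cicho\'n's diagram, where $\NA$ and $\MA$ are the ideals of null-additive and meager-additive subsets of $\cantor$. We give a simpler proof of their theorem, with the same hypotheses and all its conclusions, including those on Tukey connections and strong measure zero sets. One counting argument about Cohen reals takes the place of the preservation theorems in the original proof, and a finite recursion takes the place of the transfinite construction of ultrafilters.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}\label{sec:intro}

This paper concerns the position in Cicho\'n's diagram of the least sizes of a set that is not null-additive and of a set that is not meager-additive. Pawlikowski~\cite{Paw85} studied these cardinals as transitive additivities, and Bartoszy\'nski and Judah~\cite{BJ94} described the second one combinatorially. Cardona, Mej\'ia and Rivera-Madrid~\cite{CMR} proved that the bounding number can lie strictly between them. Our purpose is to prove their main theorem by a direct argument.

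We begin with the terminology needed to state it.

\begin{notation}\
\begin{enumerate}[label=\rm(\arabic*)]
\item $\Lb$ is the Lebesgue measure on $\cantor$, and $[w]:=\set{x\in\cantor}{w\subseteq x}$ for $w\in2^{<\omega}$. The set of partitions of $\omega$ into consecutive non-empty finite intervals is $\Ior$.
\item $\Nwf$ and $\Mwf$ are the null and meager ideals on $\cantor$, and $\Ewf$ is the $\sigma$-ideal generated by the closed null sets.
\item $\SN$ is the ideal of \emph{strong measure zero} sets: $X\in\SN$ iff, for every $f\in\baire$, there are $w_k\in2^{f(k)}$ with $X\subseteq\bigcup_{k<\omega}[w_k]$. Clearly $\SN\subseteq\Nwf$.
\item For $\Iwf\in\{\Nwf,\Mwf,\Ewf\}$, the ideal $\mathcal{IA}$ consists of those $X\subseteq\cantor$ such that $X+A\in\Iwf$ for all $A\in\Iwf$, with addition modulo $2$. Directly from this definition, $\mathcal{IA}\subseteq\Iwf$ and $\add(\Iwf)\leq\add(\mathcal{IA})\leq\non(\mathcal{IA})$.
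\end{enumerate}
\end{notation}

For a relational system $\Rbf=\la X,Y,\sqsubset\ra$, a set $F\subseteq X$ is \emph{$\Rbf$-bounded} if some $y\in Y$ satisfies $x\sqsubset y$ for all $x\in F$. The least size of an unbounded set is $\bfrak(\Rbf)$. The dual system is $\Rbf^\perp:=\la Y,X,\not\sqsupset\ra$, and $\dfrak(\Rbf):=\bfrak(\Rbf^\perp)$. We write $\Rbf\leqT\Rbf'=\la X',Y',\sqsubset'\ra$ if there are maps $\Psi_-\colon X\to X'$ and $\Psi_+\colon Y'\to Y$ such that $\Psi_-(x)\sqsubset'y'$ implies $x\sqsubset\Psi_+(y')$. In this case $\bfrak(\Rbf')\leq\bfrak(\Rbf)$ and $\dfrak(\Rbf)\leq\dfrak(\Rbf')$. The associated equivalence is $\eqT$.

\begin{definition}\label{def:rel} We use the following relational systems.
\begin{enumerate}[label=\rm(\arabic*)]
\item Directed preorders, such as $\la\baire,\leq^*\ra$, ideals under inclusion, ordinals, and products of ordinals under the coordinatewise order.
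\item $\Cbf_\Iwf:=\la X,\Iwf,\in\ra$ for an ideal $\Iwf$ on $X$. Its two cardinals are $\bfrak(\Cbf_\Iwf)=\non(\Iwf)$ and $\dfrak(\Cbf_\Iwf)=\cov(\Iwf)$.
\item $\Lc^*:=\la\baire,\mathcal S,\in^*\ra$. Here $\mathcal S$ is the set of $\varphi\colon\omega\to[\omega]^{<\aleph_0}$ such that $\exists j\geq1\,\forall k\colon|\varphi(k)|\leq k^j$, and $x\in^*\varphi$ means $\forall^\infty k\colon x(k)\in\varphi(k)$.
\item (\cite{CMR}) $\Rbf_b:=\la\prod b,\Ior\times\prod b,\sqsubset^\bullet\ra$, where $\prod b:=\prod_{k<\omega}b(k)$ and
\[x\sqsubset^\bullet(J,h)\quad\text{iff}\quad\forall^\infty n\,\exists k\in J_n\colon x(k)=h(k).\]
The letter $b$ always denotes a member of $(\omega\menos\{0\})^\omega$.
\end{enumerate}
\end{definition}

The result to be proved is the following.\footnote{In \cite{CMR}, item (2) is written with a Polish relational system $\mathbf{Cn}$ that is Tukey equivalent to $\Cbf_\Nwf^\perp$, and only the second half of (4) is stated.}

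\begin{teorema}[{\cite[Thm.~D and Thm.~4.8]{CMR}}]\label{main}
Suppose that $\lambda_0\leq\lambda_1\leq\lambda_2\leq\lambda_3\leq\lambda_4$ are uncountable regular cardinals, and that $\lambda_5\geq\lambda_4$ is a cardinal with $\lambda_5^{\aleph_0}=\lambda_5$ and $\cof([\lambda_5]^{<\lambda_i})=\lambda_5$ for $i\leq2$. Write $\Kbf_i:=\Cbf_{[\lambda_5]^{<\lambda_i}}$. Some ccc poset forces:
\begin{enumerate}[label=\rm(\arabic*)]
\item $\cfrak=\lambda_5$;
\item $\Lc^*\eqT\Nwf\eqT\Kbf_0$, $\Cbf_\Nwf^\perp\eqT\Kbf_1$ and $\baire\eqT\Kbf_2$;
\item $\Kbf_0\leqT\SN$ and $\Cbf_{\SN}^\perp\eqT\Kbf_1$;
\item $\Cbf_\Mwf\eqT\lambda_4\times\lambda_3$, hence $\lambda_3\leqT\Cbf_\Mwf$ and $\lambda_4\leqT\Cbf_\Mwf$;
\item $\Rbf_b\leqT\lambda_4\times\lambda_3$ for every $b$.
\end{enumerate}
It also forces
\begin{align*}
\lambda_0&=\add(\Nwf)=\add(\NA)=\non(\NA)=\add(\SN),\\
\lambda_1&=\cov(\Nwf)=\cov(\SN),\\
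\lambda_2&=\add(\Mwf)=\bfrak,\\
\lambda_3&=\non(\MA)=\non(\EA)=\non(\Ewf)=\non(\Mwf),\\
\lambda_4&=\cov(\Mwf)=\textstyle\sup_b\dfrak(\Rbf_b),\\
\lambda_5&=\dfrak=\non(\SN)=\non(\Nwf)=\cof(\Mwf)=\cof(\Nwf)=\cfrak.
\end{align*}
\end{teorema}

The difficulty lies in keeping the three smallest values small, and \cite{CMR} draws on a different theory for each task. The goodness theory of Judah and Shelah~\cite{JS} and Brendle~\cite{Br} handles $\add(\Nwf)$ and $\cov(\Nwf)$. A further Polish relational system and a preservation theorem of Brendle, Cardona and Mej\'ia~\cite{BCM2} handle $\add(\SN)$, and through it $\non(\NA)$. Pawlikowski's precaliber theorem~\cite{Paw90,CM} handles $\cov(\SN)$. For $\bfrak$, the proof invokes the main theorem of~\cite{BCM} on uf-extendable matrix iterations, whose proof constructs ultrafilters by transfinite recursion along the matrix. Later work, such as~\cite{CRS}, also relies on goodness and uf-extendable matrices, and we know of no other proof of Theorem~\ref{main}.

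We use none of these preservation theorems. Our forcing has essentially the same iterands, but they are placed on the rectangle $\lambda_4\times\lambda_3$, and each one is defined from the generic objects strictly below it in both directions. Two things then become simpler.

First, all three bounds come from one argument (Theorem~\ref{thm:small}). Given a $\Delta$-system of conditions $p_n$, we make $p_n$ assign the value $n$ to a Cohen real outside the root. According to whether we started with $\lambda_0$, $\lambda_1$ or $\lambda_2$ conditions, we can put into the generic filter most of any finite set of them, all of any finite set of them, or infinitely many of them. A single family of strong measure zero sets then witnesses the upper bounds for $\add(\Nwf)$, $\add(\SN)$, $\non(\NA)$, $\cov(\Nwf)$ and $\cov(\SN)$.

Second, the root $R$ of a $\Delta$-system is finite, so it cuts the rectangle into at most $(|R|+1)^2$ cells. We choose one ultrafilter per cell. There are no limit stages, and the iterands need not have uniform ultrafilter limits.

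Several ingredients come from earlier work. Iterations along well-founded partial orders are due to Hechler~\cite{He}, and matrix iterations to Blass and Shelah~\cite{BS}. The poset $\Por_b$ and its compactness are from~\cite{CMR}. The use of compactness to keep $\bfrak$ small goes back to Miller~\cite{Mi} and was developed in~\cite{GMS,Me,BCM}. The closest precedent of Main Lemma~\ref{ml}(b) is~\cite{BCM}, from which we keep the idea of amalgamating two ultrafilters over a third. Intersections of generic open sets were used by Pawlikowski~\cite{Paw90}. Our averaging argument is Kelley's intersection number~\cite{Ke}, as used for iterations in~\cite{Ka,Sh,CMU}. For the use of Cohen reals to bound $\add(\SN)$, compare~\cite[Sec.~5]{BCM2}.

\section{ZFC results}\label{sec:zfc}

Besides basic forcing theory and the relations in Cicho\'n's diagram, including $\add(\Mwf)=\min\{\bfrak,\cov(\Mwf)\}$, we quote only the following. Items (c) and (d) serve only to read off the values of $\add(\SN)$, $\non(\EA)$ and $\non(\Ewf)$ at the very end.

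\begin{fact}\label{quoted}\
\begin{enumerate}[label=\rm(\alph*)]
\item $\Nwf\leqT\Lc^*$. This is the easy half of Bartoszy\'nski's slalom characterization; see~\cite[Sec.~2.3]{BJ}.
\item \emph{(Talagrand; see~\cite[Sec.~5]{Bl})} The sets $B_{z,I}:=\set{y\in\cantor}{\forall^\infty k\colon y\rs I_k\neq z\rs I_k}$, for $z\in\cantor$ and $I\in\Ior$, form a cofinal subfamily of $\Mwf$.
\item \emph{(Carlson~\cite{Ca})} $\add(\Nwf)\leq\add(\SN)$.
\item \emph{(Zindulka~\cite{Zi})} $\EA=\MA$.
\end{enumerate}
\end{fact}

The next two lemmas are all we need about additive sets. They are elementary parts of results in~\cite{Paw85} and~\cite{BJ94}, respectively.

\begin{lemma}\label{lem:NA}
If the union of $\kappa$ strong measure zero sets is not null, then $\non(\NA)\leq\kappa$.
\end{lemma}
\begin{proof}
Take $I\in\Ior$ with $|I_k|=k+1$. The set $N:=\set{x}{\exists^\infty k\colon x\rs I_k=0}$ is null. Let $X\in\SN$. Splitting $\omega$ into infinitely many infinite sets and applying the definition of $\SN$ on each, we get $w_k\in2^{\max I_k+1}$ such that each $x\in X$ extends infinitely many $w_k$. Then $X\subseteq z_X+N$, where $z_X\rs I_k:=w_k\rs I_k$. If $Z$ collects the points $z_X$ for the $\kappa$ given sets, then $Z+N$ is not null, so $Z\notin\NA$.
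\end{proof}

\begin{lemma}\label{lem:MA}
Suppose that, for every $b$, all subsets of $\prod b$ of size ${<}\kappa$ are $\Rbf_b$-bounded. Then $\kappa\leq\non(\MA)$.
\end{lemma}
\begin{proof}
Let $X\subseteq\cantor$ have size ${<}\kappa$, and fix $z\in\cantor$ and $I\in\Ior$. Put $b(k):=2^{|I_k|}$ and identify $\cantor$ with $\prod b$ by cutting along $I$. Let $(J,h)$ bound $X+z$. If $x\in X$ and $y\in B_{z,I}$, then for almost all $n$ there is $k\in J_n$ with
\[(x+y)\rs I_k\neq(x+z)\rs I_k=h\rs I_k.\]
Thus $X+B_{z,I}\subseteq B_{h,I'}$, where $I'_n:=\bigcup_{k\in J_n}I_k$. By Fact~\ref{quoted}(b), $X\in\MA$.
\end{proof}

\section{The iteration}\label{sec:it}

From now on, the cardinals $\lambda_i$ are as in Theorem~\ref{main}. Stronger conditions are smaller. We first list the iterands.

\begin{definition}\label{def:posets}
Let $E\subseteq\baire$.
\begin{enumerate}[label=\rm(\arabic*)]
\item \emph{Localization forcing} $\Qor^0_E$ consists of pairs $(s,F)$, where $s$ is a finite sequence of subsets of $\omega$ with $|s(k)|\leq k$, $F\subseteq E$ and $|F|\leq|s|$. We let $(s',F')\leq(s,F)$ iff $s\subseteq s'$, $F\subseteq F'$ and $x(k)\in s'(k)$ whenever $x\in F$ and $|s|\leq k<|s'|$.

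\item For \emph{random forcing} $\Qor^1_E$, read the members of $E$ as codes of closed subsets of $\cantor$. The conditions are the finite intersections of such sets and clopen sets that have positive measure. The order is inclusion.

\item \emph{Hechler forcing} $\Qor^2_E$ consists of pairs $(s,F)\in\omega^{<\omega}\times[E]^{<\aleph_0}$. It is ordered as in (1), with $x(k)\leq s'(k)$ in place of $x(k)\in s'(k)$.

\item A \emph{block} is a member of $\prod_{k\in L}b(k)$ for a non-empty finite interval $L$. The poset $\Por_b$ consists of pairs $(s,\bar x)$, where $s$ is a finite sequence of blocks on consecutive intervals starting at $0$, and $\bar x$ is a finite tuple from $\prod b$. We let $(s',\bar x')\leq(s,\bar x)$ iff $s\subseteq s'$, every term of $\bar x$ occurs in $\bar x'$, and each new block of $s'$ agrees with each term of $\bar x$ in at least one place.

\item \emph{Cohen forcing} is $\omega^{<\omega}$, ordered by end-extension.
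\end{enumerate}
In (1), (3) and (4), we call $s$ the \emph{stem}.
\end{definition}

All these posets are $\sigma$-linked, and their conditions are coded by reals. Indeed, in $\Qor^2_E$ and $\Por_b$, finitely many conditions with the same stem have a common extension. In $\Qor^0_E$, the conditions with $2|F|\leq|s|$ are dense, and two of them with the same stem are compatible. For $\Qor^1_E$, use the Lebesgue density theorem. Note also that $|\Qor^j_E|\leq|E|+\aleph_0$.

The usual density arguments show that $\Qor^0_E$ adds an $\Lc^*$-bound of $E$, and that $\Qor^2_E$ adds a $\leq^*$-bound of $E$. The generic real of $\Qor^1_E$ belongs to $\bigcup_kC_k$ whenever $\la C_k\mid k<\omega\ra$ is a sequence in the ground model of closed sets coded in $E$ with $\Lb(C_k)\to1$. A stem in $\Por_b$ can always be prolonged, by a block that copies the $j$-th term of $\bar x$ at its $j$-th place. Hence the generic blocks form a pair $(J,h)$ that $\Rbf_b$-bounds the ground model's $\prod b$.

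Let $D$ be an ultrafilter on $\omega$. We call a condition $u$ a \emph{$D$-limit} of conditions $u_n$ ($n<\omega$) if every $v\leq u$ is compatible with $u_n$ for $D$-many $n$.

\begin{lemma}\label{lem:compact}
If the conditions $(s,\bar x_n)\in\Por_b$ have the same stem and tuples of the same length $m$, then they have a $D$-limit.
\end{lemma}
\begin{proof}
Let $\bar x$ be the limit of the $\bar x_n$ along $D$ in the compact space $(\prod b)^m$, and let $(s',\bar y)\leq(s,\bar x)$. For $D$-many $n$, the terms of $\bar x_n$ coincide with those of $\bar x$ on the finite set covered by $s'$. For these $n$, $(s',\bar y^\frown\bar x_n)$ extends both $(s',\bar y)$ and $(s,\bar x_n)$.
\end{proof}

\begin{definition}\label{def:it}
Let $T:=\lambda_4\times\lambda_3\times\lambda_5$. For $\alpha\leq\lambda_4$ and $\rho\leq\lambda_3$, let $T_{\alpha,\rho}:=\alpha\times\rho\times\lambda_5$. A \emph{coordinate} $t=(\alpha,\rho,\zeta)\in T$ \emph{sits at} $(\alpha,\rho)$, and we put $T_t:=T_{\alpha,\rho}$. A set $A\subseteq T$ is a \emph{down-set} if $T_t\subseteq A$ for all $t\in A$. The sets $T_{\alpha,\rho}$ are down-sets, as are the initial segments of the lexicographic well-order $\lhd$ of $T$. Down-sets are closed under unions and intersections.

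By recursion along $\lhd$, we choose $\Por_{T_t}$-names $\Qnm_t$ for posets from Definition~\ref{def:posets}, and we define $\Por_A$ for down-sets $A$. A condition in $\Por_A$ is a function $p$ with finite domain contained in $A$ such that each $p(t)$ is a $\Por_{T_t}$-name for a member of $\Qnm_t$. Names forced to be equal are identified. The order is
\[q\leq p\quad\text{iff}\quad\dom p\subseteq\dom q\ \text{ and }\ q\rs T_t\Vdash q(t)\leq p(t)\text{ for all }t\in\dom p.\]
Put $\Por:=\Por_T$.
\end{definition}

Observe that $q\leq p\rs(A\cup B)$ iff $q\leq p\rs A$ and $q\leq p\rs B$. The following facts do not depend on how the $\Qnm_t$ are chosen, so they are available at every stage of the recursion.

\begin{lemma}\label{lem:basic}
Let $A$ be a down-set.
\begin{enumerate}[label=\rm(\alph*)]
\item If $p\in\Por$, $r\in\Por_A$ and $r\leq p\rs A$, then $r\cup p\rs(T\menos A)$ extends both $r$ and $p$. In particular, $\Por_A$ is a complete suborder of $\Por$.
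\item If $t\notin A$ and $T_t\subseteq A$, then $\Por_{A\cup\{t\}}$ is forcing equivalent to $\Por_A*\Qnm_t$.
\item $\Por_A$ is ccc, has size ${\leq}\lambda_5$, and has at most $\lambda_5$ nice names for reals.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (a) is immediate from the definition of the order. For (b), the map $p\mapsto(p\rs A,p(t))$, on the dense set of conditions with $t\in\dom p$, is a dense embedding. It has dense range because any $\Por_A$-name for a member of $\Qnm_t$ is, densely often, forced to equal a $\Por_{T_t}$-name.

By (b), the restrictions of $\Por_A$ to initial segments of $\lhd$ form a finite support iteration. Its iterands are $\sigma$-linked in inner models, hence remain $\sigma$-linked, so $\Por_A$ is ccc. The two bounds in (c) follow together by induction along $\lhd$, using $\lambda_5^{\aleph_0}=\lambda_5$.
\end{proof}

\begin{definition}\label{def:book}
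We now choose the iterands at $(\alpha,\rho)\in\lambda_4\times\lambda_3$. Let $\mathrm{Nm}$ be the set of nice $\Por_{T_{\alpha,\rho}}$-names for members of $\baire$. For each $j\leq2$, fix a cofinal subfamily of $[\mathrm{Nm}]^{<\lambda_j}$ of size ${\leq}\lambda_5$. Assign the $\lambda_5$ coordinates sitting at $(\alpha,\rho)$ to the following tasks.
\begin{enumerate}[label=\rm(C\arabic*)]
\item For each $j\leq2$ and each member of the $j$-th cofinal family, a coordinate $t$ \emph{of type $j$} with iterand $\Qor^j_{E_t}$, where $E_t$ is the set of interpretations of the names in that member.
\item For each $\dot b\in\mathrm{Nm}$ naming a positive function, a coordinate with iterand $\Por_{\dot b}$.
\item For each $\dot f\in\mathrm{Nm}$ and $\eta<\lambda_5$, a \emph{Cohen coordinate} $t$, with Cohen forcing as iterand. We attach to it the data $\dot f_t:=\dot f$ and $\eta_t:=\eta$.
\end{enumerate}
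All these posets are computed in the $\Por_{T_{\alpha,\rho}}$-extension.
\end{definition}

Let $S$ be the set of Cohen coordinates. For a $\Por$-generic $G$, write $V_A:=V[G\cap\Por_A]$ and $V_{\alpha,\rho}:=V_{T_{\alpha,\rho}}$. By Lemma~\ref{lem:basic}(b),
\begin{equation}\label{generic}
\text{if $A$ is a down-set and $t\notin A$, then $t$ adds a $\Qor_t$-generic filter over $V_{A\cup T_t}$.}
\end{equation}

\begin{lemma}\label{lem:capture}
In $V[G]$, every real belongs to $V_{\alpha,\rho}$ for some $(\alpha,\rho)\in\lambda_4\times\lambda_3$. Moreover, for $j\leq2$, every $F\in[\baire]^{<\lambda_j}$ is contained in $E_t$ for some $t$ of type $j$.
\end{lemma}
\begin{proof}
By the ccc, a nice name for a real involves only countably many coordinates. Since $\lambda_3\leq\lambda_4$ are uncountable and regular, any set of fewer than $\lambda_3$ such names consists of $\Por_{T_{\alpha,\rho}}$-names for a single $(\alpha,\rho)\in\lambda_4\times\lambda_3$. This gives the first assertion. A name for an enumeration of $F$ yields a set in $V$ of fewer than $\lambda_j$ nice names whose interpretations cover $F$, so the second assertion follows from (C1).
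\end{proof}

For $t\in S$, let $c_t\in\baire$ be the Cohen real added at $t$. Let $w(n,m)\in2^m$ be the string of the $m$ lowest binary digits of $n$. As $n$ runs from $0$ to $2^m-1$, it lists each string of length $m$ once. Define the open set
\[U_t:=\bigcup_{k<\omega}[w(c_t(k),f_t(k))].\]
By \eqref{generic} and density,
\begin{equation}\label{later}
\text{if $A$ is a down-set and $t\in S\menos A$, then $\cantor\cap V_A\subseteq U_t$.}
\end{equation}

\section{Preservation and \texorpdfstring{$\Delta$}{Delta}-systems}\label{sec:pres}

The goal of this section is Theorem~\ref{thm:small}. We start with the lemma that lets us amalgamate ultrafilters.

\begin{lemma}\label{lem:amalg}
Let $A$ and $B$ be down-sets, and work in $V[G]$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $X\in V_A$ and $Y\in V_B$ are disjoint subsets of $\omega$, then some $Z\in V_{A\cap B}$ contains $X$ and is disjoint from $Y$.
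\item Suppose that $D_A$ and $D_B$ are non-principal ultrafilters on $\omega$ in $V_A$ and $V_B$, respectively, and that both extend an ultrafilter $D$ of $V_{A\cap B}$. Then $X\cap Y$ is infinite for all $X\in D_A$ and $Y\in D_B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a): Take a $\Por_A$-name $\dot X$, a $\Por_B$-name $\dot Y$, and $p\in G\cap\Por_{A\cup B}$ forcing $\dot X\cap\dot Y=\emptyset$. Put
\[Z:=\set{n}{\exists r\in\Por_A\colon r\leq p\rs A,\ r\rs(A\cap B)\in G\text{ and }r\Vdash n\in\dot X}.\]
Then $Z\in V_{A\cap B}$ and $X\subseteq Z$. Suppose that $n\in Z\cap Y$, with witness $r$. Choose $r'\in G\cap\Por_B$ below $p\rs B$ and $r\rs B$ that forces $n\in\dot Y$. By Lemma~\ref{lem:basic}(a), $r$ and $r'$ have a common extension. It extends $p$ and forces $n\in\dot X\cap\dot Y$, a contradiction.

(b): Otherwise we may take $X$ and $Y$ disjoint. With $Z$ as in (a), we get $Z\in D_A$ and $\omega\menos Z\in D_B$. This is impossible, because one of these two sets belongs to $D$.
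\end{proof}

Fix $i\leq2$. We describe the information about a condition that can be made constant on $\lambda_i$ many conditions. For $t$ of type $j$, fix a cardinal $\kappa_t<\lambda_j$ and a $\Por_{T_t}$-name for an injection $e_t\colon\Qor_t\to\kappa_t$.

\begin{definition}\label{def:label}
In $V_{T_t}$, a \emph{label} of $u\in\Qor_t$ is:
\begin{itemize}
\item the ordinal $e_t(u)$, if $t$ has type $j\leq i$;
\item any pair $(w,\delta)$ with $\delta\in(0,1)$ rational, $u\subseteq[w]$ and $\Lb(u)\geq(1-\delta)\Lb([w])$, if $t$ has type $1$ and $i=0$;
\item the stem of $u$, if $t$ has type $2$ and $i<2$;
\item the pair $(s,|\bar x|)$, if $\Qor_t=\Por_b$ and $u=(s,\bar x)$;
\item the pair $(u,f_t(|u|))$, if $t\in S$.
\end{itemize}
In the second case, $\delta$ is the \emph{loss} of the label. All other labels have loss $0$.
\end{definition}

Labels have three properties.
\begin{enumerate}[label=\rm(L\arabic*)]
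\item The labels at $t$ come from a ground-model set of size ${<}\lambda_i$. Every $u\in\Qor_t$ has an extension with a label of arbitrarily small loss.
\item If $u_n$ ($n\in a$) are finitely many conditions sharing a label of loss $\delta$, then at least $(1-\delta)|a|$ of them have a common extension.
\item If $i=2$, $D$ is an ultrafilter on $\omega$, and $D$-many of the conditions $u_n$ share a label, then the $u_n$ have a $D$-limit.
\end{enumerate}
For random forcing with $i=0$, (L1) is the Lebesgue density theorem. In that case (L2) holds by averaging: a point of $[w]$ lies on average in at least $(1-\delta)|a|$ of the sets $u_n$, so that many of them have an intersection of positive measure. In all other cases, (L1) is clear, and conditions sharing a label are equal or have the same stem in $\Qor^2_E$ or $\Por_b$, which gives (L2). For (L3), apply Lemma~\ref{lem:compact} to $\Por_b$. At the other coordinates, the label determines the condition.

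Let $\varepsilon>0$, $p\in\Por$ and $R\subseteq\dom p$. We say that $p$ is \emph{$\varepsilon$-labeled on $R$ by $\ell$} if $\ell\in V$ is a function on $R$, each $p\rs T_t$ ($t\in R$) forces that $\ell(t)$ is a label of $p(t)$, and the losses of the $\ell(t)$ add up to less than $\varepsilon$.

\begin{lemma}\label{lem:dense}
For every $\varepsilon>0$, the conditions that are $\varepsilon$-labeled on their whole domain are dense in $\Por$.
\end{lemma}
\begin{proof}
We show by induction on $t:=\max_\lhd\dom p$, for all $\varepsilon$ at once, that $p$ has such an extension with the same maximum. Let $A:=\set{t'}{t'\lhd t}$. By (L1) and Lemma~\ref{lem:basic}(a), there are $r\leq p\rs A$ in $\Por_A$ and a name $\dot u$ such that $r\rs T_t$ forces $\dot u\leq p(t)$ and decides a label of $\dot u$ of loss ${<}\varepsilon/2$. By induction, extend $r$ to $r'\in\Por_A$ that is $\varepsilon/2$-labeled on its domain. Then $r'\cup\{(t,\dot u)\}$ is as required.
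\end{proof}

\begin{mainlemma}\label{ml}
Let $0<\varepsilon<1$. Suppose that the domains of $p_n\in\Por$ $(n<\omega)$ form a $\Delta$-system with root $R$, and that all $p_n$ are $\varepsilon$-labeled on $R$ by the same $\ell$.
\begin{enumerate}[label=\rm(\alph*)]
\item For every $M\geq1$, at least $(1-\varepsilon)M$ of $p_0,\ldots,p_{M-1}$ have a common extension. If $i\geq1$, all of them do.
\item If $i=2$, then some condition forces that $p_n\in\dot G$ for infinitely many $n$.
\end{enumerate}
\end{mainlemma}

\begin{proof}[Proof of \textup{(a)}]
Go through the finite set $\bigcup_{n<M}\dom p_n$ in $\lhd$-increasing order. On reaching $t$, we have a set $a\subseteq M$ and a condition $r\in\Por_A$, where $A:=\set{t'}{t'\lhd t}$, such that $r\leq p_n\rs A$ for all $n\in a$. We start with $a=M$ and $r=\emptyset$.

If $t\notin R$, only one $p_n$ has $t$ in its domain, and we add the value $p_n(t)$ to $r$. If $t\in R$, then $r\rs T_t$ forces that the $p_n(t)$ with $n\in a$ share the label $\ell(t)$, of loss $\delta_t$ say. By (L2) and Lemma~\ref{lem:basic}(a), we can strengthen $r$ inside $T_t$ to decide a set $a'\subseteq a$ of size ${\geq}(1-\delta_t)|a|$ such that the $p_n(t)$ with $n\in a'$ have a common extension. Add a name for that extension to $r$ at $t$, and replace $a$ by $a'$.

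At the end, $r\leq p_n$ for all $n\in a$, and $|a|\geq M\prod_{t\in R}(1-\delta_t)\geq(1-\varepsilon)M$. When $i\geq1$, every $\delta_t$ is $0$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
For a down-set $B$, let $\dot W_B$ be the $\Por_B$-name for $\set{n}{p_n\rs B\in\dot G}$. List $0$, $\lambda_4$ and the first entries of the members of $R$ increasingly as $\alpha_0<\alpha_1<\cdots$. List $0$, $\lambda_3$ and their second entries as $\rho_0<\rho_1<\cdots$. Both lists are finite. Call the sets $T_{\alpha_j,\rho_k}$ \emph{rectangles}.

We construct a condition $q$ with domain $R$ and, for each rectangle $B$, a $\Por_B$-name $\dot D_B$, so that
\begin{equation}\label{inv}
\parbox{0.85\linewidth}{$q\rs B$ forces that $\dot D_B$ is a non-principal ultrafilter on $\omega$ in $V_B$, that $\dot W_B\in\dot D_B$, and that $\dot D_{B'}\subseteq\dot D_B$ for all rectangles $B'\subseteq B$.}
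\end{equation}
This suffices, since $T$ is a rectangle and so $q$ forces that $\dot W_T$ is infinite.

We proceed by recursion on $j+k$. For the empty rectangle, take any non-principal ultrafilter in $V$. Now let $j,k\geq1$ and put (see Figure~\ref{fig:cell})
\[B:=T_{\alpha_j,\rho_k},\qquad A_0:=T_{\alpha_{j-1},\rho_k},\qquad A_1:=T_{\alpha_j,\rho_{k-1}},\qquad A_*:=A_0\cap A_1=T_{\alpha_{j-1},\rho_{k-1}}.\]
The condition $q$ is already defined on $R\cap(A_0\cup A_1)$. It remains to deal with the cell $\Gamma:=B\menos(A_0\cup A_1)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (0,0) rectangle (6,3);
\draw (3.5,0)--(3.5,3);
\draw (0,1.7)--(6,1.7);
\node at (1.75,0.85) {$A_*$};
\node at (4.75,0.85) {$A_0\menos A_*$};
\node at (1.75,2.35) {$A_1\menos A_*$};
\node at (4.75,2.35) {$\Gamma$};
\fill (3.5,1.7) circle (3pt);
\node[below] at (3.5,0) {$\rho_{k-1}$};
\node[below] at (6,0) {$\rho_k$};
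\node[left] at (0,1.7) {$\alpha_{j-1}$};
\node[left] at (0,3) {$\alpha_j$};
\end{tikzpicture}
\caption{The rectangle $B$. All members of $R\cap\Gamma$ sit at the marked corner.}
\label{fig:cell}
\end{figure}

By the choice of the two lists, every $t\in R\cap\Gamma$ sits at $(\alpha_{j-1},\rho_{k-1})$, so $T_t=A_*$. The condition $q\rs A_*$ forces that $\dot W_{A_*}\in\dot D_{A_*}$, and that $p_n(t)$ has label $\ell(t)$ for all $n\in\dot W_{A_*}$. By (L3), we can choose $q(t)$ so that $q\rs A_*$ forces it to be a $\dot D_{A_*}$-limit of the $p_n(t)$. This defines $q\rs B$.

\begin{clm}
$q\rs B$ forces that $X\cap Y\cap\dot W_B$ is infinite for all $X\in\dot D_{A_0}$ and $Y\in\dot D_{A_1}$.
\end{clm}

Suppose not. Then there are $r\leq q\rs B$ in $\Por_B$, $m<\omega$, a $\Por_{A_0}$-name $\dot X$ and a $\Por_{A_1}$-name $\dot Y$ such that
\[r\Vdash\text{``}\dot X\in\dot D_{A_0},\ \dot Y\in\dot D_{A_1}\text{ and }\dot X\cap\dot Y\cap\dot W_B\subseteq m\text{''}.\]
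Work in $V[G]$ with $r\in G$. Since $r(t)\leq q(t)$ for $t\in R\cap\Gamma$, the set
\[Z:=\set{n}{p_n(t)\text{ and }r(t)\text{ are compatible for all }t\in R\cap\Gamma}\]
belongs to $D_{A_*}$. Therefore $X\cap W_{A_0}\cap Z\in D_{A_0}$ and $Y\cap W_{A_1}\in D_{A_1}$. By Lemma~\ref{lem:amalg}(b), these two sets have infinite intersection. The sets $\dom p_n\menos R$ are pairwise disjoint, so we can pick $n\geq m$ in this intersection with $\dom p_n\cap\dom r\subseteq R$.

Choose $r_0\in G\cap\Por_{A_0\cup A_1}$ below $r\rs(A_0\cup A_1)$ and $p_n\rs(A_0\cup A_1)$ such that $r_0\Vdash n\in\dot X\cap\dot Y$ and $r_0\rs A_*\Vdash n\in\dot Z$. Back in $V$, extend $r_0$ to $r_1\in\Por_B$ as follows. At $t\in R\cap\Gamma$, let $r_1(t)$ be a $\Por_{A_*}$-name that $r_0\rs A_*$ forces to extend both $r(t)$ and $p_n(t)$. At any other $t\in\Gamma$, at most one of $r(t)$ and $p_n(t)$ is defined, and we copy it if there is one. Then $r_1$ extends $r_0$, $r$ and $p_n\rs B$. Hence it forces $n\in\dot X\cap\dot Y\cap\dot W_B$, contradicting $n\geq m$. This proves the claim.

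By the claim, $q\rs B$ forces that $\dot D_{A_0}\cup\dot D_{A_1}\cup\{\dot W_B\}$ is contained in a non-principal ultrafilter of $V_B$. Let $\dot D_B$ name one. Every rectangle properly contained in $B$ lies in $A_0$ or in $A_1$, so \eqref{inv} holds.
\end{proof}

\begin{theorem}\label{thm:small}
The following hold in $V[G]$.
\begin{enumerate}[label=\rm(\arabic*),start=0]
\item If $C\subseteq\cantor$ is closed and $\Lb(C)>0$, then $|\set{t\in S}{U_t\cap C=\emptyset}|<\lambda_0$.
\item If $x\in\cantor$, then $|\set{t\in S}{x\notin U_t}|<\lambda_1$.
\item If $y\in\baire$, then $|\set{t\in S}{c_t\leq^*y}|<\lambda_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $p$ forces the failure of item $(i)$, witnessed by $\dot C$, $\dot x$ or $\dot y$. Call $t$ \emph{bad} if it belongs to the corresponding set. For $i=0$, we may assume that $p\Vdash\Lb(\dot C)>\varepsilon$ for some $\varepsilon\in(0,1)$. Otherwise put $\varepsilon:=1/2$. For $i=2$, since $\lambda_2$ is regular and uncountable, we may fix $k_0$ and take ``bad'' to mean $\forall k\geq k_0\colon c_t(k)\leq\dot y(k)$. Otherwise put $k_0:=0$.

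Choose distinct $t_\xi\in S$ and conditions $p_\xi\leq p$, for $\xi<\lambda_i$, such that $p_\xi$ forces that $t_\xi$ is bad. We may assume that $t_\xi\in\dom p_\xi$, that $p_\xi(t_\xi)$ has length ${\geq}k_0$ and, by Lemma~\ref{lem:dense}, that $p_\xi$ is $\varepsilon$-labeled on its domain. By the $\Delta$-system lemma and (L1), we can extract an infinite sequence of these pairs, renamed $(p_n,t_n)$, such that:
\begin{itemize}
\item the domains form a $\Delta$-system with root $R$, and $t_n\notin R$;
\item the labels on $R$ do not depend on $n$;
\item the label of $p_n$ at $t_n$ is a fixed pair $(s,m)$.
\end{itemize}
Let $k:=|s|\geq k_0$. Obtain $p'_n\leq p_n$ by changing the value at $t_n$ to $s^\frown\la n\ra$. Main Lemma~\ref{ml} applies to the $p'_n$, and
\[p'_n\Vdash\text{``$t_n$ is bad, $c_{t_n}(k)=n$ and $[w(n,m)]\subseteq U_{t_n}$''}.\]

If $i=0$, some condition extends at least $(1-\varepsilon)2^m$ of the $p'_n$ with $n<2^m$. It forces that $\dot C$ is disjoint from a set of measure ${\geq}1-\varepsilon$. If $i=1$, some condition extends all the $p'_n$ with $n<2^m$. It forces $\dot x\notin\bigcup_{n<2^m}[w(n,m)]=\cantor$. If $i=2$, some condition forces that infinitely many $p'_n$ are in $\dot G$, hence that $\dot y(k)\geq n$ for infinitely many $n$. Each case is a contradiction.
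\end{proof}

\section{Consistency results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
The poset $\Por$ is ccc by Lemma~\ref{lem:basic}(c). Work in $V[G]$ and define, for $\eta<\lambda_5$,
\[X_\eta:=\bigcap\set{U_t}{t\in S,\ \eta_t=\eta}.\]
For every $f\in\baire$, Lemma~\ref{lem:capture} and (C3) give $t\in S$ with $f_t=f$ and $\eta_t=\eta$. Since $X_\eta\subseteq U_t$, it follows that $X_\eta\in\SN$.

\begin{enumerate}[label=\rm($\boxplus_{\arabic*}$),leftmargin=*]
\item \emph{$\cfrak=\lambda_5$.} There are at most $\lambda_5$ nice names for reals, and the $\lambda_5$ reals $c_t$ are distinct by~\eqref{generic}.

\item \emph{$\Lc^*\leqT\Kbf_0$, $\Cbf_\Nwf^\perp\leqT\Kbf_1$ and $\baire\leqT\Kbf_2$.} There are $\lambda_5$ reals and $\lambda_5$ Borel null sets, so it is enough to show that $\bfrak(\Lc^*)\geq\lambda_0$, $\cov(\Nwf)\geq\lambda_1$ and $\bfrak\geq\lambda_2$. The first and the last follow from Lemma~\ref{lem:capture}. Given fewer than $\lambda_1$ null sets, choose for each one a sequence of closed sets disjoint from it, with measures tending to $1$. By Lemma~\ref{lem:capture}, there is $t$ of type $1$ such that $E_t$ contains codes for all these closed sets, as well as reals coding the sequences. The real added at $t$ avoids all the given null sets.

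\item \emph{$\Kbf_2\leqT\baire$.} Since $|S|=\lambda_5$, this is witnessed by $t\mapsto c_t$ and $y\mapsto\set{t\in S}{c_t\leq^*y}$, by Theorem~\ref{thm:small}(2).

\item \emph{$\Kbf_1\leqT\Cbf_{\SN}^\perp\leqT\Cbf_\Nwf^\perp$.} By Theorem~\ref{thm:small}(1), each $x\in\cantor$ lies outside fewer than $\lambda_1$ of the $X_\eta$. So $\eta\mapsto X_\eta$ and $x\mapsto\set{\eta}{x\notin X_\eta}$ give the first connection. The second holds because $\SN\subseteq\Nwf$.

\item\label{five} \emph{Every null set $N$ contains fewer than $\lambda_0$ of the $X_\eta$.} Choose a non-empty closed set $C$ disjoint from $N$ such that every non-empty $C\cap[w]$ has positive measure. Applying Theorem~\ref{thm:small}(0) to these countably many sets, we see that
\[S_0:=\set{t\in S}{U_t\cap C\text{ is not dense in }C}\]
has size ${<}\lambda_0$. Let $C$ be coded in $V_{\alpha,\rho}$, where $(\alpha,\rho)\in\lambda_4\times\lambda_3$. Let $t^*\in S$ sit at $(\alpha,\rho)$, and put $A:=T_{\alpha,\rho}\cup\{t^*\}$, which is a down-set. From $c_{t^*}$ we obtain a generic over $V_{\alpha,\rho}$ for the countable poset $\set{w}{C\cap[w]\neq\emptyset}$. This gives $x\in C\cap V_A$ that belongs to every relatively open dense subset of $C$ coded in $V_{\alpha,\rho}$.

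Let $t\in S\menos(S_0\cup\{t^*\})$. If $t\in T_{\alpha,\rho}$, then $U_t$ is coded in $V_{\alpha,\rho}$, so $x\in U_t$. Otherwise $t\notin A$, and $x\in U_t$ by~\eqref{later}. Thus $x\in X_\eta\menos N$ for every $\eta$ outside $\set{\eta_t}{t\in S_0\cup\{t^*\}}$.

Consequently, $\eta\mapsto X_\eta$ and $N\mapsto\set{\eta}{X_\eta\subseteq N}$ witness both $\Kbf_0\leqT\Nwf$ and $\Kbf_0\leqT\SN$.

\item \emph{$\Rbf_b\leqT\lambda_4\times\lambda_3$.} For $x\in\prod b$, let $\Psi_-(x)$ be a pair $(\alpha,\rho)$ with $b,x\in V_{\alpha,\rho}$. If $b\in V_{\alpha,\rho}$, let $\Psi_+(\alpha,\rho)$ be the generic pair $(J,h)$ of a coordinate sitting at $(\alpha,\rho)$ with iterand $\Por_b$. Otherwise choose it arbitrarily. If $\Psi_-(x)\leq(\alpha,\rho)$, then $b,x\in V_{\alpha,\rho}$, so $x\sqsubset^\bullet\Psi_+(\alpha,\rho)$.

\item \emph{$\lambda_4\times\lambda_3\leqT\Cbf_\Mwf\leqT\Rbf_2$, where $2$ is the constant function.} Let $\Psi_-(\alpha,\rho)$ be $c_t$ modulo $2$, for some $t\in S$ sitting at $(\alpha,\rho)$. For $M\in\Mwf$, let $\Psi_+(M)$ be a pair $(\alpha',\rho')$ such that $M$ is contained in a meager Borel set coded in $V_{\alpha',\rho'}$. If $\Psi_-(\alpha,\rho)\in M$, then $t\in T_{\alpha',\rho'}$ by~\eqref{generic}, so $(\alpha,\rho)\leq(\alpha',\rho')$. The second connection holds because each set $\set{x\in\cantor}{x\sqsubset^\bullet(J,h)}$ is meager.
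\end{enumerate}

Together with $\Nwf\leqT\Lc^*$, these statements give (1)--(5).

It remains to read off the values. We have $\bfrak(\Kbf_i)=\lambda_i$ and $\dfrak(\Kbf_i)=\lambda_5$, while $\bfrak(\lambda_4\times\lambda_3)=\lambda_3$ and $\dfrak(\lambda_4\times\lambda_3)=\lambda_4$. This determines all the entries of Cicho\'n's diagram, as well as $\cov(\SN)$, $\non(\SN)$ and $\sup_b\dfrak(\Rbf_b)$. By (3) and Fact~\ref{quoted}(c), $\add(\SN)=\lambda_0$.

By~\ref{five}, the set $\bigcup_{\eta<\lambda_0}X_\eta$ is not null, so Lemma~\ref{lem:NA} yields
\[\lambda_0=\add(\Nwf)\leq\add(\NA)\leq\non(\NA)\leq\lambda_0.\]
Finally, (5), Lemma~\ref{lem:MA} and Fact~\ref{quoted}(d) yield
\[\lambda_3\leq\non(\MA)=\non(\EA)\leq\non(\Ewf)\leq\non(\Mwf)=\lambda_3.\qedhere\]
\end{proof}

\section{Open problems}

In the proof of Main Lemma~\ref{ml}(b), each new ultrafilter has to extend only two earlier ones. If the rectangle were replaced by a product of three ordinals, three ultrafilters would have to be amalgamated, and Lemma~\ref{lem:amalg} does not provide this. We do not know whether the conclusion survives.

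\begin{problem}
Does Main Lemma~\ref{ml}\textup{(b)} hold for the analogous iteration along a product of three regular uncountable cardinals?
\end{problem}

\end{document}
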